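\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\SSS}{\mathcal S}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\GG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\div}{\operatorname{div}}

\title{On Kuksin Measures in the Disc and Rotating Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

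\begin{document}

\begin{abstract}
We study Kuksin measures, the inviscid limits of invariant measures of the 2D Navier--Stokes equations with white noise of size $\sqrt\nu$. A basic question is whether they are always carried by steady Euler flows. We show that in the disc with free-slip boundary they are not. For an open set of noises, every Kuksin measure gives mass arbitrarily close to one to vorticities whose Euler evolution keeps rotating for all time. Moreover, if all modes are forced and the two dipole modes receive at least three fifths of the enstrophy input, then the support of every Kuksin measure contains time-periodic Euler solutions of every period.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider a two-dimensional incompressible fluid in the unit disc $D$, with polar coordinates $(r,\theta)$. Let $G$ be the inverse of $-\Delta$ with Dirichlet boundary condition, and let $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. A vorticity $\om$ has stream function $\psi=-G\om$, and Euler's equation is
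\begin{equation}\label{euler}
\partial_t\om+\{\psi,\om\}=0 .
\end{equation}
The stochastic Navier--Stokes equation with the free-slip (Lions) boundary condition is
\begin{equation}\label{sns}
d\om+\big(\{\psi,\om\}-\nu\Delta\om\big)dt=\sqrt\nu\sum_{k\ge1}b_ke_k\,dW^k,\qquad \om|_{\partial D}=0,\qquad \sum_kb_k^2<\infty .
\end{equation}
Here the $W^k$ are independent Brownian motions and $e_k$ is the usual real orthonormal basis of Dirichlet eigenfunctions, with eigenvalues $\lambda_1<\lambda_2=\lambda_3<\dots$. The mode $e_1$ is radial. The modes $e_2$ and $e_3$ are the \emph{dipoles}, normalized multiples of $J_1(jr)\cos\theta$ and $J_1(jr)\sin\theta$, where $j=3.83\ldots$ is the first positive zero of $J_1$. We set $\lambda=j^2$ and $\DD=\operatorname{span}(e_2,e_3)$. We write $P$ for the orthogonal projection onto $\DD$, and $R_\alpha f(r,\theta)=f(r,\theta-\alpha)$.

Equation \eqref{euler} conserves the energy, enstrophy and angular impulse,
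\[
E(\om)=\int_D\om\,G\om,\qquad Z(\om)=\int_D\om^2,\qquad I(\om)=\int_D\om\,\phi,\quad\text{where }\phi=G1=\tfrac14(1-r^2),
\]
and the Casimirs $\int_DF(\om)$. By an \emph{Euler solution} we mean a weak solution $\om\in C(\RR;L^2)$ that conserves $E$, $Z$, $I$ and all Casimirs with Lipschitz $F$. This class contains the Yudovich solutions. In fact it contains every weak solution bounded in $L^2$, because such solutions are renormalized \cite{DL89}. We never use uniqueness.

\subsection{Kuksin measures}
Kuksin \cite{Kuk04} observed that in the scaling \eqref{sns} the invariant measures $\mu_\nu$ form a tight family, and that their limits as $\nu\to0$ are invariant for Euler's equation. A \emph{Kuksin measure} $\mu_0$ is a weak limit in $L^2$ of invariant measures $\mu_{\nu_n}$ with $\nu_n\to0$. On the torus these measures are concentrated on $H^1$, and for nondegenerate noise they are infinite dimensional \cite{Kuk08,KS12}. Glatt-Holtz, \v Sver\'ak and Vicol \cite{GSV15} proved that they are concentrated on $L^\infty$.

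None of these results shows that the fluid described by $\mu_0$ moves. Steady flows form an infinite dimensional set, and any measure on that set is invariant. In \cite{GSV15} the authors describe two extreme possibilities. In their Scenario~A, Euler solutions relax to entropy maximizers and $\mu_0$ sits on steady flows. In their Scenario~B, all orbits are precompact and $\mu_0$ has a rich dynamical structure. The simulations of \cite{BS09} point toward the first, while \cite{GSV15} conjectures an intermediate behavior. Bedrossian and Latocca \cite{BL26} record that it is not known whether all fluctuation--dissipation measures are supported on stationary solutions, and the question is still open for the hyperviscous measures of \cite{Lat23} according to \cite{Liu26}. It is proved in \cite{Liu26} that the invariant Gaussian measures on $H^s(\mathbb T^2)$, $s>0$, with independent Fourier coefficients are all steady. Limits of this kind have been described for passive scalars \cite{BCG16} and for finite dimensional models with added stirring \cite{SW26}.

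\subsection{Main results on Kuksin measures and the long time dynamics of 2D Euler}
We answer the question for the disc. Our first result says that a Kuksin measure can be carried almost entirely by flows that never settle.

\begin{theorem}[{\bf Kuksin measures carried by rotating flows}]\label{thm:main}
There is a radial eigenfunction $e_{k_*}$ with the following property. Fix $b_2,b_3\neq0$, $\sigma_*>0$ and $\varkappa\in(0,1)$. Then there exist $c,C,\eps_0>0$ such that, whenever
\begin{equation}\label{noise}
b_k=\eps\sigma_k\ \ (k\neq2,3),\qquad \sum_{k\neq 2,3}\sigma_k^2\le1,\qquad|\sigma_{k_*}|\ge\sigma_*,\qquad0<\eps\le\eps_0,
\end{equation}
there is a closed set $\GG\subset L^2$ for which the following hold.
\begin{itemize}
\item[(i)] Every Kuksin measure satisfies $\mu_0(\GG)\ge1-\varkappa$.
\item[(ii)] Every Euler solution starting in $\GG$ has the form $\om(t)=\rho(t)R_{\alpha(t)}e_2+w(t)$, where $\alpha\in C^1(\RR)$, $\rho(t)\ge c$, $\|w(t)\|_{L^2}\le C\eps$, and
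\[
c\eps\le\liminf_{|t|\to\infty}\Big|\frac{\alpha(t)}t\Big|\le\limsup_{|t|\to\infty}\Big|\frac{\alpha(t)}t\Big|\le C\eps .
\]
\end{itemize}
In particular, no Euler solution starting in $\GG$ converges weakly as $t\to\infty$, and the steady flows have $\mu_0$-measure at most $\varkappa$.
\end{theorem}

The noise in \eqref{noise} may act on every mode, or on three modes only. When $\eps=0$ the Kuksin measure is a Gaussian measure on $\DD$, and every element of $\DD$ is steady. Thus the mass of the steady flows equals $1$ at $\eps=0$ and tends to $0$ as $\eps\to0$.

Our second result involves no small parameter. Let
\begin{equation}\label{zeta}
\iota=\frac{J_0(jr)}{J_0(j)},\qquad \zeta=\frac{\iota-1}{\lambda},\qquad \WW=\DD\oplus\RR\zeta .
\end{equation}
For $p\in\DD$ and $b\in\RR$ the vorticity $\om=p+b\zeta$ satisfies $\om+\lambda\psi=b\phi$; see \eqref{ids}. Since $\{\phi,\cdot\}=-\frac12\partial_\theta$, it generates the rotating wave
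\begin{equation}\label{wave}
\om(t)=R_{-bt/(2\lambda)}\,p+b\zeta .
\end{equation}

\begin{theorem}[{\bf Periodic orbits in the support}]\label{thm:support}
Assume that $b_k\neq0$ for all $k$, and that
\begin{equation}\label{threefifths}
b_2^2+b_3^2\ge\frac35\sum_kb_k^2 .
\end{equation}
Then the support in $L^2$ of every Kuksin measure $\mu_0$ contains $\WW$. Moreover, for every open interval $\mathcal J\subset\RR$ there is a set of positive $\mu_0$-measure such that, along every Euler solution starting in it, $P\om(t)$ never vanishes and its angular velocity lies in $\mathcal J$ for all $t$.
\end{theorem}

These theorems rule out the conclusion of Scenario~A in the disc. They use the rotational symmetry of the domain, and we do not obtain their analogue on the mean-zero torus of \cite{GSV15}; see Remark~\ref{rem:torus}. We also do not resolve two other conjectures of that paper, namely the continuity of $\mu_0$-typical vorticities and the non-genericity of precompact orbits.

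\subsection{A conserved quantity that measures rotation}
Between two events that are visible on the viscous time scale, the fluid performs of order $\nu^{-1}$ turns. Linearization is of no use over such times, however small $\eps$ is, and enstrophy may be lost to small scales in the limit. We therefore work with exact conserved quantities of \eqref{euler}, whose It\^o formulas do not contain the nonlinearity.

The angular impulse alone does not force rotation: the flows $p+b\iota$ with $p\in\DD$ are steady, and $I(p+b\iota)\neq0$ for $b\neq0$. In Section~\ref{sec:euler} we construct a Casimir correction
\[
\Lambda(\om)=I(\om)-a\int_DF(\om/a),\qquad a=\sqrt{\lambda E(\om)},
\]
which near $\DD$ is approximately proportional to the mean angular velocity. In Section~\ref{sec:measure} we show that the noise prevents $\Lambda/\eps$ from concentrating at zero, uniformly in $\nu$.

These two steps compete. The ideal profile $F'$ is singular on the separatrix of the dipole, and $\Lambda$ would have no controlled viscous drift if we used it. Smoothing the profile creates an error in the angular velocity, measured in $L^2$, and a viscous drift, measured in $H^1$. The argument closes because the product of these two norms tends to zero. The gain is only logarithmic, and it comes from the fact that the saddles of the dipole lie on the wall (Lemma~\ref{lem:approx}).

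Several ingredients have earlier sources. The use of energy--Casimir functionals is due to Arnold. The stability of the Bessel flows in the disc was proved by Wang \cite{Wan24}, and Lemma~\ref{lem:forms}(i) is essentially the quantitative argument of Wang and Wang \cite{WW25}. Off-axis equilibria at fixed angular momentum go back to Smith and O'Neil \cite{SO90}; see also \cite{CD26}. Proposition~\ref{prop:conc} adapts Marchioro's argument \cite{Mar86} and Kuksin's small ball estimate \cite{Kuk08}. The idea of applying It\^o's formula to functions of Casimirs in order to exclude concentration is also from \cite{Kuk08}.

{\bf Organization of the paper.} Section~\ref{sec:prelim} sets up the framework and shows that the invariant measures concentrate near $\DD$. Section~\ref{sec:euler} is deterministic and relates $\Lambda$ to rotation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:measure}, and Theorem~\ref{thm:support} in Section~\ref{sec:support}.

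\section{Invariant measures and conserved quantities}\label{sec:prelim}

\subsection{Mathematical setting}
We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$. Throughout,
\[
\om=p+w,\qquad p=P\om=\rho R_\alpha e_2,\qquad\rho\ge0,\qquad a=\sqrt{\lambda E(\om)} .
\]
Thus $a^2=\rho^2+\lambda E(w)$, and $\lambda E(w)\le3\|w\|^2$ because $\lambda<3\lambda_1$.

We use the following standard facts. For $\nu>0$, equation \eqref{sns} is well posed in $L^2$, with paths in $C_tL^2\cap L^2_{t,loc}H^1_0$. It has invariant measures, and each of them satisfies
\begin{equation}\label{balance}
\int\|\nabla\om\|^2d\mu_\nu=\frac12\sum_kb_k^2 .
\end{equation}
The proofs for the torus in \cite[Chapter 2]{KS12} apply, since the enstrophy identity has no boundary term when $\om|_{\partial D}=0$. By \eqref{balance} the family $\mu_\nu$ is tight in $L^2$.

Let $T(\om,\chi)=\int_D\om\{\psi,\chi\}$. Euler solutions satisfy $\frac d{dt}\ip\om\chi=T(\om,\chi)$ for smooth $\chi$ vanishing on $\partial D$. For $\om,\chi\in H^1_0$ we have $|T(\om,\chi)|\le C\|\om\|\|\nabla\om\|\|\nabla\chi\|$ and
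\begin{equation}\label{cancel}
T(\om,G\om)=T(\om,\phi)=T(\om,f(\om))=0,
\end{equation}
where $f$ is any smooth Lipschitz function with $f(0)=0$.

For a functional $\Phi$ on $L^2$ we denote by $\Phi'$ its gradient and by $\Phi''[e,e]$ its second derivative in the direction $e$. Set
\[
\LL\Phi=-\ip{\nabla\om}{\nabla\Phi'}+\frac12\sum_kb_k^2\,\Phi''[e_k,e_k],\qquad
\Gamma(\Phi,\Psi)=\sum_kb_k^2\ip{\Phi'}{e_k}\ip{\Psi'}{e_k}.
\]
It\^o's formula and stationarity give
\begin{equation}\label{ito}
\int\big(T(\om,\Phi')+\nu\LL\Phi\big)\,d\mu_\nu=0 .
\end{equation}
We apply \eqref{ito} only to functionals with the following properties. The map $\Phi'$ is continuous from $H^1_0$ to $H^1_0$ with at most linear growth. The quantity $\Phi''[e,e]$ is continuous in $\om\in L^2$, and bounded on bounded sets uniformly in $\|e\|\le1$. Finally, $|\Phi|+|\LL\Phi|+\Gamma(\Phi,\Phi)+|T(\om,\Phi')|\le C(1+\|\nabla\om\|^2)$. For such $\Phi$, the formula follows by applying the finite dimensional It\^o formula to spectral projections of the solution and passing to the limit.

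If $\Phi$ is built from $E$, $Z$, $I$ and Casimirs, then \eqref{cancel} reduces \eqref{ito} to
\begin{equation}\label{stat}
\int\LL\Phi\,d\mu_\nu=0,
\end{equation}
an identity in which $\nu$ appears only through the measure.

\subsection{Quadratic forms}
Let $\HH=1-\lambda G$. The function $\zeta$ in \eqref{zeta} vanishes on $\partial D$ and solves $(-\Delta-\lambda)\zeta=1$. Since $J_1(j)=0$, we have
\begin{equation}\label{ids}
\HH\zeta=\phi,\qquad\HH\iota=1,\qquad\int_D\iota=0 .
\end{equation}
From $\lambda G\zeta=\zeta-\phi$ we see that the following three numbers are positive:
\[
\gamma_1=-\int_D\zeta=\frac\pi\lambda,\qquad
\beta=-I(\zeta)=-\int_DG\zeta=\frac{\gamma_1+\pi/8}\lambda,\qquad
\gamma_2=-I(G\zeta)=\frac{\beta+\|\phi\|^2}\lambda .
\]

\begin{lemma}[{\bf Coercivity}]\label{lem:forms}
There are absolute constants $\kappa,c>0$ such that the following hold.
\begin{itemize}
\item[(i)] The form $\QQ=Z-\lambda E+I^2/\beta$ is comparable to $\operatorname{dist}(\om,\WW)^2$, and $\QQ+I^2$ is comparable to $\|w\|^2$.
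\item[(ii)] If $g\in\DD^\perp$ and $\int_Dg=0$, then $\ip{\HH g}g\ge0$, with equality only for multiples of $\iota$.
\item[(iii)] For $\om\in H^1_0$ we have $\|\nabla\om\|^2-\lambda\|\om\|^2+\kappa I(\om)\int_D\om\ge c\|\nabla w\|^2$.
\item[(iv)] Let $\SSS=Z-25E+\kappa_1I^2$ with $\kappa_1=25\lambda_1^2/(4\pi)$. Then $\SSS(w)\ge c\|w\|^2$ on $\DD^\perp$. Also $\SSS(e_k)\le1$ for all $k$, and $\SSS(e_2)=\SSS(e_3)<-\frac23$.
\end{itemize}
\end{lemma}

\begin{proof}
The forms in (i) and (iii) depend only on $w$, so we work on $\DD^\perp$. There, every eigenvalue other than $\lambda_1$ is larger than $26$. Hence each of the forms
\[
Z-\lambda E,\qquad Z-25E,\qquad q(\om)=\|\nabla\om\|^2-\lambda\|\om\|^2
\]
is positive definite on a hyperplane, and so \emph{none of them is nonpositive on a two dimensional subspace}. In particular, if one of them is negative at a vector $v$, it is positive definite on the orthogonal complement of $v$ taken with respect to that form. All forms in the lemma are compact perturbations of $\|\cdot\|^2$ or $\|\nabla\cdot\|^2$. For them, positive definiteness implies coercivity.

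(i) We have $\ip{\HH\zeta}\zeta=-\beta<0$, and the complement of $\zeta$ is $\{I=0\}$. Write $w=w_0+b\zeta$ with $I(w_0)=0$. Then $I(w)=-\beta b$ and $\QQ(w)=\ip{\HH w_0}{w_0}$, which gives both claims.

(ii) By \eqref{ids}, $\ip{\HH\iota}\iota=\ip{\HH\iota}g=0$. If $\ip{\HH g}g\le0$, the form is nonpositive on the span of $g$ and $\iota$. Hence $g$ is a multiple of $\iota$.

(iii) Put $M=\int_D\om$. For the bilinear form of $q$ we have $q(\om,\zeta)=M$ and $q(\om,G\zeta)=I$. The Gram matrix of the independent vectors $\zeta,G\zeta$ is therefore $-\left(\begin{smallmatrix}\gamma_1&\beta\\ \beta&\gamma_2\end{smallmatrix}\right)$. It is not nonpositive, so $\gamma_3=\beta^2-\gamma_1\gamma_2>0$. Let $\om^\perp$ be the component of $\om$ that is $q$-orthogonal to $\zeta$ and $G\zeta$. Inverting the Gram matrix gives
\[
q(\om)=q(\om^\perp)+\gamma_3^{-1}\big(\gamma_2M^2-2\beta MI+\gamma_1I^2\big).
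\]
The form $q$ is positive definite on the vectors $\om^\perp$. So $q+\kappa MI$ is positive definite for $\kappa=2\beta/\gamma_3$.

(iv) Let $\ell_1=\lambda_1<\ell_2<\dots$ be the radial eigenvalues, so that $5.78<\ell_1<5.79$ and $\ell_2>30$. The normalized radial eigenfunction with eigenvalue $\ell_n$ has $I^2=4\pi\ell_n^{-3}$, while $I$ vanishes on the nonradial eigenfunctions. Together with $\lambda<15$, this gives the claims about $\SSS(e_k)$. Expanding $\int_D\phi=\pi/8$ gives $\sum\ell_n^{-2}=1/32$. For $\zeta_1=(1-25G)^{-1}\phi$ we deduce
\[
\kappa_1I(\zeta_1)=\sum_n\frac{25\,\ell_1^2}{\ell_n^2(\ell_n-25)}
\le-\frac{25}{25-\ell_1}+\frac{25(\ell_1^2/32-1)}{\ell_2-25}<-1.3+0.24<-1 .
\]
As in (i), $Z-25E$ is positive definite on $\{I=0\}$, and for $I(w_0)=0$,
\[
\SSS(w_0+b\zeta_1)=(Z-25E)(w_0)+b^2I(\zeta_1)\big(1+\kappa_1I(\zeta_1)\big).
\]
The coefficient of $b^2$ is positive.
\end{proof}

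\begin{proposition}[{\bf Concentration near the dipoles}]\label{prop:conc}
Let $b_2,b_3\neq0$ and $\sum_{k\neq2,3}b_k^2\le\eps^2\le1$. There is $C=C(b_2,b_3)$ such that every invariant measure, for every $\nu>0$, satisfies
\[
\int\|\nabla w\|^2d\mu_\nu\le C\eps^2,\qquad\int(a^2+a^{-1})\,d\mu_\nu\le C .
\]
\end{proposition}

\begin{proof}
For the quadratic form $\Phi=Z-\lambda E+\kappa I^2$ we have
\[
\LL\Phi=-2\Big(\|\nabla\om\|^2-\lambda\|\om\|^2+\kappa I\int_D\om\Big)+\sum_kb_k^2\Phi(e_k).
\]
The numbers $\Phi(e_k)$ are bounded and $\Phi(e_2)=\Phi(e_3)=0$. The first estimate follows from \eqref{stat} and Lemma~\ref{lem:forms}(iii). The bound on $a^2$ follows from \eqref{balance}.

Next, $\LL E=\sum b_k^2/\lambda_k-2Z$ and $\Gamma(E,E)\le4E\max_k(b_k^2/\lambda_k)$. Using also $Z\le\sqrt E\,\|\nabla\om\|$, we get for $s>0$
\[
\LL\sqrt{E+s}\ge\frac{\sum_kb_k^2/\lambda_k-\max_k(b_k^2/\lambda_k)-2Z}{2\sqrt{E+s}}
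\ge\frac{\min(b_2^2,b_3^2)}{2\lambda\sqrt{E+s}}-\|\nabla\om\| .
\]
Integrate this with \eqref{stat} and \eqref{balance}, and let $s\to0$.
\end{proof}

\section{Rotation of Euler solutions near the dipoles}\label{sec:euler}

\subsection{The ideal profile and its regularization}
In the open half disc $\{x_1>0\}$ the function $e_2$ is positive and has exactly one critical point. This point is a nondegenerate maximum, with value $s_0$ say. It lies where $J_1'(jr)=0$, that is at $jr=1.84\ldots$, and $\iota$ does not vanish there. The only critical points of $e_2$ on the boundary of the half disc are the nondegenerate saddles $(0,\pm1)$. Since $e_2(-x)=-e_2(x)$, each set $\Sigma_s=\{e_2=s\}$ with $0<|s|<s_0$ is a single closed streamline.

Let $\VV\subset L^2$ be the closed subspace of functions of $e_2$, and let $\Pi$ be the orthogonal projection onto it. By the coarea formula, $\Pi h$ takes the value $[h](s)/[1](s)$ on $\Sigma_s$, where
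\[
[h](s)=\int_{\Sigma_s}\frac h{|\nabla e_2|}\,d\ell .
\]
We call $h$ \emph{even} if $h(-x)=h(x)$. Even functions lie in $\DD^\perp$, and both $\Pi$ and $\HH$ preserve parity.

\begin{lemma}[{\bf The ideal profile}]\label{lem:profile}
There are an even function $g\perp\VV$ and an even function $z\in C^1(\overline D)$ vanishing on $\partial D$ such that
\[
\phi_*:=\HH g=\phi-\Pi z,\qquad m:=\ip\phi g>0 .
\]
Moreover $\ip{\phi_*}{e_{k_*}}\neq0$ for some radial eigenfunction $e_{k_*}$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the space of even functions orthogonal to $\VV$. Its elements have mean zero, because $1\in\VV$. Also $\iota\notin\mathcal N$, because $\iota$ has nonzero averages on the small streamlines around the maximum of $e_2$. By Lemma~\ref{lem:forms}(ii), $\HH$ is positive definite on $\mathcal N$, hence coercive there.

Thus there is $g\in\mathcal N$ with $\ip{\HH g}h=\ip\phi h$ for all $h\in\mathcal N$. Since $\phi$ is even and does not belong to $\VV$, we have $g\neq0$ and $m=\ip{\HH g}g>0$. Put $z=\phi+\lambda Gg$. Then $\HH g-\phi=g-z$ is even and orthogonal to $\mathcal N$, so it lies in $\VV$. Applying $\Pi$ gives $g-z=-\Pi z$.

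The function $z\in H^2$ is bounded. Hence so is $g=z-\Pi z$, and therefore $z\in W^{2,4}\subset C^1(\overline D)$. Finally $\ip{\phi_*}\zeta=\ip g{\HH\zeta}=m\neq0$, and $\zeta$ is radial.
\end{proof}

This defines the index $k_*$ of Theorem~\ref{thm:main}. We call $f$ \emph{admissible} if it is even and belongs to $C_c^\infty(\RR\setminus\{0\})$. For such $f$ we set
\[
\phi_f=\phi-f(e_2)\in H^1_0,\qquad N_f=1+\|\nabla\phi_f\| .
\]

\begin{lemma}[{\bf Logarithmic gain}]\label{lem:approx}
There are admissible functions $f_n$ and numbers $\eta_n>0$ such that $\|\phi_{f_n}-\phi_*\|\le\eta_n$ and $N_{f_n}\eta_n\to0$.
\end{lemma}

\begin{proof}
We have $\Pi z=f_*(e_2)$, where $f_*=[z]/[1]$ is even. We may therefore take $0<s<s_0$. The divergence theorem gives $[h]'=[\div(h\nabla e_2/|\nabla e_2|^2)]$ for $h\in C^1$. So $f_*\in C^1(0,s_0)$, and
\begin{equation}\label{deriv}
|[h]'|\le C\Big[\frac{|\nabla h|}{|\nabla e_2|}+\frac{|h|}{|\nabla e_2|^2}\Big].
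\end{equation}

Consider small $s$ and put $L(s)=\log(1/s)$. Near the boundary of the half disc, $|\nabla e_2|$ is comparable to the distance to the two saddles. It follows that $|\nabla e_2|^2\ge cs$ on $\Sigma_s$, and by the Morse lemma $[1]$ is comparable to $L(s)$. The function $z$ is Lipschitz and vanishes at the saddles, so $|z|\le C|\nabla e_2|$ on $\Sigma_s$. The curves $\Sigma_s$ have bounded length. With \eqref{deriv} we obtain
\[
|[z]|\le C,\qquad|[z]'|\le CL(s)s^{-1/2},\qquad|[1]'|\le CL(s)s^{-1},
\]
and consequently
\begin{equation}\label{fstar}
|f_*(s)|\le\frac C{L(s)},\qquad|f_*'(s)|\le\frac C{sL(s)} .
\end{equation}

Now let $t=s_0-s$ be small. Then $[1]$ is comparable to $1$, and $|\nabla e_2|^2$ is comparable to $t$ on $\Sigma_s$. Hence $|f_*|\le C$, $|f_*'|\le C/t$ and $[|\nabla e_2|^2]\le Ct$.

For small $\delta$, multiply $f_*$ by a standard cutoff that vanishes for $s\le\delta$ and for $t\le\delta^2$, and equals one when $s\ge2\delta$ and $t\ge2\delta^2$. Let $f$ be the even extension of the result. The coarea formula, \eqref{fstar} and the bound $[|\nabla e_2|^2]\le C$ give
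\begin{align*}
\|f(e_2)-f_*(e_2)\|^2&\le C\int_0^{2\delta}\frac{ds}{L(s)}+C\delta^2\le\frac{C\delta}{L(\delta)},\\
\|\nabla f(e_2)\|^2&\le C\int_\delta^{1/2}\frac{ds}{s^2L(s)^2}+\frac C{\delta L(\delta)^2}+C\int_{\delta^2}^1\frac{dt}t+C\le\frac C{\delta L(\delta)^2}.
\end{align*}
The product of the two norms is at most $CL(\delta)^{-3/2}$, which tends to zero with $\delta$. Finally, approximate $f$ in $C^1$ by admissible functions.
\end{proof}

\subsection{The conserved quantity}
For admissible $f$, let $F(s)=\int_0^sf$. This function is odd and bounded. For $\om\neq0$ define
\[
\Lambda(\om)=I(\om)-a\int_DF(\om/a) .
\]
The functional $\Lambda$ is continuous on $L^2\setminus\{0\}$, positively homogeneous of degree one, and constant along Euler solutions. Subscripts on constants will indicate their dependence on $f$ and on a parameter $\delta\in(0,1)$.

\begin{lemma}[{\bf Expansion near $\DD$}]\label{lem:exp}
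Suppose that $\delta\le a\le1/\delta$. Then
\begin{equation}\label{crude}
|\Lambda|\le C_{f,\delta}\|w\|,\quad\|\Lambda'\|\le C_{f,\delta},\quad|\Lambda''[e,e]|\le C_{f,\delta}\|e\|^2,\quad\|\nabla\Lambda'\|\le C_{f,\delta}(1+\|\nabla\om\|).
\end{equation}
If in addition $\|w\|\le\delta/2$, then $\rho\ge\delta/2$ and
\begin{gather}
\Lambda(p+w)=\ip w{R_\alpha\phi_f}+\mathcal R(p,w),\label{expand}\\
\|\Lambda'-R_\alpha\phi_f\|\le C_{f,\delta}\|w\|,\qquad\|\nabla(\Lambda'-R_\alpha\phi_f)\|\le C_{f,\delta}\|\nabla w\| .\label{grad}
\end{gather}
Here $\mathcal R$ and its first two derivatives in $p$ are bounded by $C_{f,\delta}\|w\|^2$.
\end{lemma}

\begin{proof}
Put $F_1(s)=F(s)-sf(s)$. Then
\begin{equation}\label{gradient}
\Lambda'=\phi-f(\om/a)-\Big(\int_DF_1(\om/a)\Big)a',\qquad a'=\frac{\lambda G\om}a,\qquad\|\nabla a'\|=\sqrt\lambda .
\end{equation}
The functions $F$ and $F_1$ are odd, bounded and Lipschitz. As $p(-x)=-p(x)$, we have $\int F(p/a)=\int F_1(p/a)=0$. Thus $\int F(\om/a)$ and $\int F_1(\om/a)$ are $O(\|w\|)$, and $I(\om)=I(w)$. This gives the first bound in \eqref{crude}. The other three follow from \eqref{gradient} and its derivatives, since $f'$ has compact support.

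Let $\|w\|\le\delta/2$. From $0\le a^2-\rho^2\le3\|w\|^2$ we get $\rho\ge\delta/2$ and $a-\rho=O(\|w\|^2)$. Since $p/\rho=R_\alpha e_2$ is bounded in $C^1$, we have pointwise
\begin{align*}
|f(\om/a)-f(p/\rho)|&\le C_{f,\delta}\big(|w|+\|w\|^2\big),\\
|\nabla(f(\om/a)-f(p/\rho))|&\le C_{f,\delta}\big(|\nabla w|+|w|+\|w\|^2\big).
\end{align*}
With \eqref{gradient} and Poincar\'e's inequality, this proves \eqref{grad}. Finally, Taylor's formula gives \eqref{expand} with
\[
\mathcal R=\ip w{f(p/\rho)-f(p/a)}-\frac1a\int_Dw^2\int_0^1(1-\tau)f'\Big(\frac{p+\tau w}a\Big)d\tau .
\]
Recall that $a=(\rho^2+\lambda E(w))^{1/2}$. The difference $f(p/\rho)-f(p/a)$ and its first two $p$-derivatives are pointwise $O(\|w\|^2)$. The inner integral and its first two $p$-derivatives are pointwise bounded, because the elements of $\DD$ are bounded functions and $f$ has compact support.
\end{proof}

\begin{proposition}[{\bf $\Lambda$ determines the rotation}]\label{prop:rot}
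There is an absolute constant $C_0$ with the following property. Let $f$ be admissible, let $\eta>0$ satisfy $\|\phi_f-\phi_*\|\le\eta$, and let $\delta\in(0,1)$. Consider an Euler solution with $\delta\le a\le1/\delta$ and $\|w(0)\|\le\varpi\le\delta/(2C_0)$. Then for all $t$,
\[
\|w(t)\|\le C_0\varpi,\qquad\rho(t)\ge\delta/2,\qquad|\dot\alpha(t)|\le C_0\varpi,
\]
and
\begin{equation}\label{rate}
\limsup_{|t|\to\infty}\Big|2\lambda m\,\frac{\alpha(t)}t+\Lambda(\om(0))\Big|\le C_0\,\eta\,\varpi+C_{f,\delta,\eta}\,\varpi^2 .
\end{equation}
\end{proposition}

\begin{proof}
The bound on $w(t)$ follows from the conservation of $\QQ+I^2$ and Lemma~\ref{lem:forms}(i). The bound on $\rho$ then follows from Lemma~\ref{lem:exp}.

Let $\chi$ be smooth and vanish on $\partial D$. We have $\int\psi\{\psi,\chi\}=0$, $\om+\lambda\psi=\HH w$ and $\psi=-p/\lambda-Gw$. Hence
\begin{equation}\label{Texp}
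T(\om,\chi)=\int_D\HH w\,\{\psi,\chi\}=-\frac\rho\lambda\ip{\HH w}{\{R_\alpha e_2,\chi\}}+O\big(\varpi^2\|\nabla\chi\|_{L^\infty}\big).
\end{equation}
Taking $\chi=e_2,e_3$, we see that $p(t)$ is $C^1$ with $\|\dot p\|\le C\rho\varpi$. So $|\dot\alpha|\le C\varpi$.

A function in $L^2$ that is orthogonal to $\{e_2,\chi\}$ for every $\chi\in C_c^\infty(D)$ is invariant under the flow of $\nabla^\perp e_2$. It is then constant on almost every $\Sigma_s$, and so belongs to $\VV$. Since $g\perp\VV$, we can fix $\chi\in C_c^\infty(D)$ such that $\tilde g=\{e_2,\chi\}$ satisfies $\|\tilde g-g\|\le\eta$. Note that
\[
\ip{e_2}{\partial_\theta\chi}=-2\int_De_2\{\phi,\chi\}=2\ip\phi{\tilde g}.
\]
The function $Y(t)=\ip{\om(t)}{R_{\alpha(t)}\chi}$ is bounded and $C^1$. By \eqref{Texp},
\begin{align*}
\dot Y&=-\dot\alpha\ip\om{R_\alpha\partial_\theta\chi}+T(\om,R_\alpha\chi)\\
&=-\frac\rho\lambda\Big(2\lambda\dot\alpha\ip\phi{\tilde g}+\ip w{R_\alpha\HH\tilde g}\Big)+O_\eta(\varpi^2).
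\end{align*}
We now replace $\rho$ by the constant $a$, then $\tilde g$ by $g$, and then $\HH g=\phi_*$ by $\phi_f$. Using \eqref{expand}, we arrive at
\[
\Big|\frac\lambda a\dot Y+2\lambda m\dot\alpha+\Lambda(\om(t))\Big|\le C\eta\varpi+C_{f,\delta,\eta}\varpi^2 ,
\]
with $C$ absolute. As $\Lambda$ is conserved and $Y$ is bounded, averaging in time gives \eqref{rate}.
\end{proof}

\section{Kuksin measures carried by rotating flows}\label{sec:measure}

In this section the noise is as in \eqref{noise}, with $\eps\le1$. Constants may depend on $b_2$, $b_3$ and $\sigma_*$, but not on $\nu$ or $\eps$. Set $c_*=\frac13|\ip{\phi_*}{e_{k_*}}|$.

\begin{theorem}[{\bf $\Lambda$ does not concentrate at zero}]\label{thm:anti}
Let $\delta\in(0,\frac12)$, and let $f$ be admissible with $\|\phi_f-\phi_*\|\le c_*$. There is $r_0=r_0(f,\delta)>0$ such that, for all $\tau>0$ and all $\nu>0$,
\[
\mu_\nu\Big\{2\delta\le a\le\frac1{2\delta},\ \|w\|\le r_0,\ |\Lambda|<\tau\eps\Big\}\le\tau\big(C_\delta N_f+C_{f,\delta}\,\eps\big).
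\]
The constant $C_\delta$ does not depend on $f$.
\end{theorem}

We first deduce the main theorem from this estimate, and then prove the estimate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:conc} we can choose $\delta$ and $Q$, independent of $\eps$ and $\nu$, such that
\[
\mu_\nu\{a\notin[2\delta,1/(2\delta)]\}\le\varkappa/4,\qquad\mu_\nu\{\|w\|>Q\eps\}\le\varkappa/4 .
\]
By Lemma~\ref{lem:approx} we can then choose an admissible $f$ and $\eta\in(0,c_*]$ with $\|\phi_f-\phi_*\|\le\eta$ and
\[
C_0Q\eta\le\frac\tau4,\qquad\text{where }\ \tau=\frac\varkappa{4C_\delta N_f}.
\]
Define the closed set
\[
\GG=\Big\{2\delta\le a\le\frac1{2\delta},\ \|w\|\le Q\eps,\ |\Lambda|\ge\tau\eps\Big\}.
\]
Take $\eps_0$ so small that $Q\eps_0\le\min(r_0,\delta/(2C_0))$, $\tau C_{f,\delta}\eps_0\le\varkappa/4$ and $C_{f,\delta,\eta}Q^2\eps_0\le\tau/4$. Theorem~\ref{thm:anti} gives $\mu_\nu(\GG)\ge1-\varkappa$ for every $\nu$. Since $\GG$ is closed, (i) follows from the portmanteau theorem.

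For a solution starting in $\GG$, apply Proposition~\ref{prop:rot} with $\varpi=Q\eps$. The right side of \eqref{rate} is at most $\tau\eps/2$, whereas $|\Lambda|\ge\tau\eps$. Therefore $\liminf|\alpha(t)/t|\ge\tau\eps/(4\lambda m)$. The remaining bounds in (ii) are part of the same proposition. In particular $P\om(t)$ has no limit as $t\to\infty$, so $\om(t)$ has no weak limit. A steady flow is an Euler solution with constant $P\om$, so $\GG$ contains none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
The first step is to show that, for $\om\in H^1_0$ with $\delta\le a\le1/\delta$,
\begin{equation}\label{drift}
|\LL\Lambda|+|\Gamma(a,\Lambda)|+|\Lambda|\,(1+|\LL a|)\le C_\delta N_f\|\nabla w\|+C_{f,\delta}\big(\|\nabla w\|^2+\eps^2\big).
\end{equation}
On this set $\|a'\|$ and $\Gamma(a,a)$ are bounded, and $\LL a=-\lambda Z/a+O_\delta(1)$. Since $Z\le\sqrt E\|\nabla\om\|$, we also have $|\LL a|\le C_\delta(1+\|\nabla\om\|)$.

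Suppose that $\|w\|\ge\delta/2$. By \eqref{crude}, the left side of \eqref{drift} is at most $C_{f,\delta}(1+\|\nabla\om\|^2)$. This is at most $C_{f,\delta}\|\nabla w\|^2$, because $\|\nabla\om\|^2=\lambda\rho^2+\|\nabla w\|^2$ and $\rho\le1/\delta$.

Suppose now that $\|w\|\le\delta/2$. Then $|\LL a|\le C_\delta$. By \eqref{expand},
\[
|\Lambda|\le CN_f\|w\|+C_{f,\delta}\|w\|^2 ,
\]
which handles the last term on the left of \eqref{drift}. For the viscous part of $\LL\Lambda$ we use $-\Delta p=\lambda p$, and the identity $\ip\om{\Lambda'}=\Lambda$ that comes from homogeneity. They give
\[
\ip{\nabla\om}{\nabla\Lambda'}=\lambda\Lambda+\ip{\nabla w}{\nabla\Lambda'}-\lambda\ip w{\Lambda'} .
\]
By \eqref{grad} this is bounded by $CN_f\|\nabla w\|+C_{f,\delta}\|\nabla w\|^2$.

By \eqref{crude}, the modes $k\neq2,3$ contribute at most $C_{f,\delta}\eps^2$ to the second order part of $\LL\Lambda$ and to $\Gamma(a,\Lambda)$. The contributions of $k=2,3$ involve the first and second derivatives of $\Lambda(p+w)$ in $p$, which we compute from \eqref{expand}. The remainder $\mathcal R$ gives $O_{f,\delta}(\|w\|^2)$. The main term depends on $p$ only through $\alpha$, whose first two derivatives in $p$ are bounded by $C_\delta$. Furthermore,
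\begin{align*}
|\partial_\alpha\ip w{R_\alpha\phi_f}|&=|\ip w{R_\alpha\partial_\theta\phi_f}|\le N_f\|w\|,\\
|\partial_\alpha^2\ip w{R_\alpha\phi_f}|&=|\ip{\partial_\theta w}{R_\alpha\partial_\theta\phi_f}|\le N_f\|\nabla w\| .
\end{align*}
This proves \eqref{drift}.

Next, fix a smooth function $0\le\vartheta\le1$ supported in $(\delta,1/\delta)$ and equal to one on $[2\delta,1/(2\delta)]$. Let
\[
h(y)=\sqrt{y^2+\tau^2\eps^2}-\tau\eps .
\]
Then $0\le h(y)\le|y|$, $|h'|\le1$ and $h''\ge0$. Also $h''(y)\ge1/(3\tau\eps)$ for $|y|\le\tau\eps$. The functional $\Phi=\vartheta(a)h(\Lambda)$ satisfies $T(\om,\Phi')=0$ by \eqref{cancel} and \eqref{gradient}, and
\[
\LL\Phi=\tfrac12\vartheta h''\,\Gamma(\Lambda,\Lambda)+\vartheta h'\,\LL\Lambda+\vartheta'h'\,\Gamma(a,\Lambda)+h\big(\vartheta'\LL a+\tfrac12\vartheta''\Gamma(a,a)\big).
\]
Combining \eqref{stat}, \eqref{drift} and Proposition~\ref{prop:conc}, we find
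\begin{equation}\label{occupation}
\int\vartheta(a)\,h''(\Lambda)\,\Gamma(\Lambda,\Lambda)\,d\mu_\nu\le C_\delta N_f\,\eps+C_{f,\delta}\,\eps^2 .
\end{equation}

Since $e_{k_*}$ is radial, $|\ip{R_\alpha\phi_f}{e_{k_*}}|=|\ip{\phi_f}{e_{k_*}}|\ge2c_*$. By \eqref{grad} there is $r_0(f,\delta)>0$ such that $|\ip{\Lambda'}{e_{k_*}}|\ge c_*$ whenever $\delta\le a\le1/\delta$ and $\|w\|\le r_0$. In that case $\Gamma(\Lambda,\Lambda)\ge\eps^2\sigma_*^2c_*^2$. So the integrand in \eqref{occupation}, which is nonnegative, is at least $\eps\sigma_*^2c_*^2/(3\tau)$ on the set in the statement. The theorem follows.
\end{proof}

\section{Periodic orbits in the support}\label{sec:support}

We now assume that $b_k\neq0$ for all $k$. The following lemma says that a Kuksin measure which charges one sublevel set of a conserved quantity also charges lower ones. Its proof is a barrier argument of the kind used for Hopf's strong maximum principle.

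\begin{lemma}[{\bf Descent}]\label{lem:descent}
Let $\Phi=Z+\varphi(E,I)$, where $\varphi$ is a polynomial, and suppose that the sublevel sets of $\Phi$ are bounded in $L^2$. Let $v_1<v_2$. Assume that $\LL\Phi<0$ at every critical point of $\Phi$ in $\mathcal X=\{v_1\le\Phi\le v_2\}$. If a Kuksin measure satisfies $\mu_0\{\Phi<v_2\}>0$, then $\mu_0\{\Phi\le v_1\}>0$.
\end{lemma}

\begin{proof}
The function $-\LL\Phi-2\|\nabla\om\|^2$ extends continuously to $L^2$ and is bounded on bounded sets. The function $\Gamma(\Phi,\Phi)\ge0$ is continuous on $L^2$, and it vanishes only at critical points because no $b_k$ is zero. Hence the sets
\[
\big\{\om\in\mathcal X\cap H^1_0:\ -\LL\Phi+n\,\Gamma(\Phi,\Phi)\le1/n\big\},\qquad n\ge1,
\]
are compact in $L^2$ and decreasing. By assumption their intersection is empty, so one of them is empty. Fix such an $n$.

Choose $K\ge3$ with $K-1\ge2n(v_2-v_1)$, and let $\Psi=(v_2-\Phi)_+^K$. On $\{\Phi<v_2\}$ we have
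\[
\LL\Psi=K(v_2-\Phi)^{K-1}\Big(-\LL\Phi+\frac{K-1}{2(v_2-\Phi)}\Gamma(\Phi,\Phi)\Big),
\]
and $\LL\Psi=0$ elsewhere. The bracket is at least $1/n$ on $\{v_1\le\Phi<v_2\}$, and it is bounded below on $\{\Phi<v_1\}$. By \eqref{stat},
\[
\int(v_2-\Phi)_+^{K-1}d\mu_\nu\le C\mu_\nu\{\Phi\le v_1\},
\]
with $C$ independent of $\nu$. The integrand is bounded and continuous, and the set on the right is closed. So the inequality passes to $\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
On $\WW$ we have $I(p+b\zeta)=-\beta b$ and $E(p+b\zeta)=\rho^2/\lambda+b^2E(\zeta)$. Thus the circles $\{\rho R_\alpha e_2+b\zeta:\alpha\in\RR\}$ with $\rho>0$ are labelled by the values $y=(E_0,I_0)$ of $(E,I)$, which range over the connected open set
\[
\mathcal U=\{(E_0,I_0):E_0>E(\zeta)I_0^2/\beta^2\}.
\]
We denote these circles by $\mathcal O_y$.

{\sc Step 1: the support meets one circle.} Let $\Phi=\SSS+E^2$, with $\SSS$ from Lemma~\ref{lem:forms}(iv). Its sublevel sets are bounded. Put $E_1=(25-\lambda)/2$. Since $\SSS(p)=-2E_1E(p)$ and $E(\om)\ge E(p)$,
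\[
\Phi(\om)\ge c\|w\|^2+(E(p)-E_1)^2-E_1^2 .
\]
So the minimum of $\Phi$ is $-E_1^2$, and the sublevel sets shrink to $\mathcal O_{(E_1,0)}$ as the level decreases to this value.

At a critical point, $0=\ip{\Phi'}w=2\SSS(w)+4E(\om)E(w)$, which forces $w=0$. The critical points are therefore the minimizers and the origin. At the origin, Lemma~\ref{lem:forms}(iv) and \eqref{threefifths} give
\[
\LL\Phi(0)=\sum_kb_k^2\,\SSS(e_k)<\sum_{k\neq2,3}b_k^2-\frac23(b_2^2+b_3^2)\le0 .
\]
Apply Lemma~\ref{lem:descent} with $v_2$ large and any $v_1\in(-E_1^2,v_2)$. It shows that every neighborhood of the compact set $\mathcal O_{(E_1,0)}$ has positive measure. Hence the support meets this circle.

{\sc Step 2: the support meets every circle.} For $y=(E_0,I_0)\in\mathcal U$ let
\[
\Phi_y=\QQ+(E-E_0)^2+(I-I_0)^2,\qquad v(y)=\inf_{\DD^\perp}\Phi_y .
\]
By Lemma~\ref{lem:forms}(i), the sublevel sets of $\Phi_y$ are bounded and shrink to $\mathcal O_y=\{\Phi_y=0\}$ as the level tends to zero. As $\mathcal O_y$ is at positive distance from $\DD^\perp$, we have $v(y)>0$. The function $\sqrt{v(y)}$ is an infimum of $1$-Lipschitz functions of $y$, so it is continuous.

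A critical point of $\Phi_y$ satisfies
\[
\QQ'+4(E-E_0)G\om+2(I-I_0)\phi=0,
\]
where $\QQ'$ is orthogonal to $\WW$. If $p\neq0$, projecting onto $\DD$ gives $E=E_0$. Pairing with $\zeta$ then gives $I=I_0$. Thus $\QQ'=0$, so $\QQ=0$ and $\om\in\mathcal O_y$. Consequently $\Phi_y$ has no critical value in $(0,v(y))$.

Suppose that the support meets $\mathcal O_{y'}$ and that $|y-y'|^2<v(y)$. Since $\Phi_y=|y-y'|^2$ on $\mathcal O_{y'}$, we have $\mu_0\{\Phi_y<v_2\}>0$ for some $v_2<v(y)$. By Lemma~\ref{lem:descent}, the support meets $\mathcal O_y$. Starting from Step~1 and moving in finitely many steps along a path in $\mathcal U$, we reach any given circle.

{\sc Step 3: the support contains every circle.} Fix a circle $\mathcal O_y$ with $b\neq0$. On $\{p\neq0\}$ the angle $\alpha\in\RR/2\pi\mathbb Z$ is a smooth functional of $\om$, with gradient $\alpha'\in\DD$. The function $\Omega(\om)=T(\om,\alpha')$ is continuous in $L^2$ on this set, and $\dot\alpha=\Omega(\om)$ along Euler solutions. By \eqref{wave}, $\Omega=-b/(2\lambda)$ on $\mathcal O_y$. Hence, for small $v>0$, on the set $\{\Phi_y\le v\}$ the amplitude $\rho$ is bounded below and $\Omega$ is as close to $-b/(2\lambda)$ as we wish. This set is invariant under Euler solutions, and it has positive measure by Step~2. Choosing $b\neq0$ with $-b/(2\lambda)\in\mathcal J$ proves the second assertion of the theorem.

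Now apply \eqref{ito} to $\Psi=(v-\Phi_y)_+^3\,h(\alpha)$, where $h$ is smooth and $2\pi$-periodic. We have $|\LL\Psi|\le C(1+\|\nabla\om\|^2)$, and
\[
T(\om,\Psi')=(v-\Phi_y)_+^3\,\Omega\,h'(\alpha)
\]
is bounded and continuous on $L^2$. Letting $\nu\to0$ and using \eqref{balance}, we obtain
\[
\int(v-\Phi_y)_+^3\,\Omega\,h'(\alpha)\,d\mu_0=0 .
\]
The measure $(v-\Phi_y)_+^3\,\Omega\,\mu_0$ is nonzero and has one sign. The last identity says that its image under $\alpha$ is a multiple of Lebesgue measure on the circle. So $\mu_0$ charges $\{\Phi_y<v,\ \alpha\in\mathcal A\}$ for every open arc $\mathcal A$ and every small $v$. Thus the support contains $\mathcal O_y$. The union of the circles with $b\neq0$ is dense in $\WW$, and the support is closed.
\end{proof}

\begin{remark}[{\bf The torus}]\label{rem:torus}
Our proofs use two features of the disc. The rotations are generated by a conserved quantity $I=\ip\om\phi$ with $\phi\in H^1_0$, and each nonzero level of the dipole is a single streamline, so that $\Pi z$ is the gradient of a Casimir. On the mean-zero torus the translations have no single-valued generator of this kind, and one vorticity level may consist of two streamlines that no Casimir can distinguish. We do not know whether Kuksin measures on the torus charge nonsteady flows.
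\end{remark}

\end{document}
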